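# Modular Invariant Soft Breaking and Sparticle Mass Limits for Any Phase of μ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upper limits on sparticle masses are derived for heterotic models with modular invariant soft breaking in which $\tan\beta$ is fixed by electroweak symmetry breaking. The Yukawa couplings and the $\mu$ term are taken to have weight zero in the moduli that break supersymmetry. This class contains the vacua at the self dual points, and it allows mixed dilaton and moduli breaking, nonuniversal scalar masses and any phase of $\mu$. For $m_{1/2}\le10$ TeV the hyperbolic branch is shown to be absent. The determination of $\tan\beta$ bounds the bottom and tau Yukawa couplings from above, and so bounds the heavy Higgs mass from below. At leading order the relic density then excludes $1.6\ {\rm TeV}\le m_{1/2}\le10$ TeV throughout the class. Below this range the neutralino is lighter than 0.73 TeV and no superpartner is heavier than 3.5 TeV, for either sign of $\mu$. At the self dual points the gluino is lighter than 2.3 TeV.

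## 1 Introduction

The Planck data fix the density of cold dark matter to about one percent [1],

$$\Omega_{CDM}h^2=0.120\pm0.001 . \tag{1}$$

The thermal density of a stable neutralino may not exceed this value. In mSUGRA this requirement does not keep the sparticles light, because on the hyperbolic branch [2] the higgsino can stay light while the other sparticles become heavy.

Chattopadhyay and Nath [3], following Nath and Taylor [4], proposed that modular invariant heterotic models behave differently, since there $B_0$ is calculable and $\tan\beta$ is an output. They scanned models at the self dual points, with vanishing modular weights and no CP phases, and found upper limits on the sparticle masses for $\mu>0$. For $\mu<0$ the hyperbolic branch remained and they obtained no such limit.

Other dark matter analyses of orbifold soft terms choose particular modular weights and take $\tan\beta$ as an input [5,6]. The closest later result is that of Louis, Schmidt-Hoberg and Zarate [7]. For pure dilaton dominance with real parameters and free $\tan\beta$, they found numerically a gluino mass below about 3.15 TeV, reached on the heavy Higgs pole. A computed $B_0$ has also been combined with the relic density in mSUGRA [8] and in F-theory models [9]. We know of no limit that holds uniformly in the Goldstino direction, the modular weights and the phase of $\mu$.

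In this paper we obtain such a limit. For every model in the class defined in Sec. 2, and with the low energy inputs of Sec. 3, we find

$$1.6\ {\rm TeV}\le m_{1/2}\le10\ {\rm TeV}\quad\Longrightarrow\quad\Omega_\chi h^2>0.12 . \tag{2}$$

This is a leading order result. It uses one loop running, tree level minimization and the standard freeze-out approximation. All numbers come from evaluating the displayed formulas, and no parameter scan is involved. We make no claim for $m_{1/2}>10$ TeV, which is about three times the largest value scanned in Ref. [3].

The soft terms and their sum rules are those of Ref. [10], and the closed solution of the running is that of Ref. [11]. Slepton coannihilation was studied in Refs. [12,13], and resonant stau annihilation in Ref. [14]. The new results are the uniform bounds on the spectrum, in particular those that follow from the determination of $\tan\beta$, and the mass limits built on them.

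Sec. 2 defines the models. In Sec. 3 we determine $\tan\beta$ and bound the low energy spectrum. In Sec. 4 we bound the annihilation rate and obtain the mass limits. Sec. 5 concludes.

## 2 Modular Invariant Soft Breaking with Weight Zero Couplings

We use the tree level Kähler potential

$$d=-\ln(S+\bar S)-\sum_i\ln(T_i+\bar T_i)+\sum_\alpha|C_\alpha|^2\prod_i(T_i+\bar T_i)^{n^i_\alpha}, \tag{3}$$

where the $T_i$ include any complex structure moduli. The gauge kinetic function is $S$, the vacuum energy vanishes, and only $S$ and the $T_i$ break supersymmetry. Below $M_G=2\times10^{16}$ GeV the theory is the MSSM. Its Yukawa couplings $\lambda$ and its $\mu$ term lie in the superpotential and do not depend on $S$, as in the numerical work of Ref. [4]. Modular invariance gives each coupling the weight $k_i=-1-\sum_\alpha n_\alpha^i$ in $T_i$, where the sum runs over the fields in the coupling.

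Let $M\equiv m_{1/2}=F^S/(S+\bar S)$, chosen real and positive, and let $f_i=F^{T_i}/(T_i+\bar T_i)$. Then $M^2+\sum_i|f_i|^2=3m_{3/2}^2$, and the soft terms are [10]

$$
\begin{aligned}
m_\alpha^2&=m_{3/2}^2+\sum_in^i_\alpha|f_i|^2,\\
A_0&=-M+\sum_if_i\,[k_i+(T_i+\bar T_i)\partial_i\ln\lambda],\\
B_0&=-M-m_{3/2}e^{i\theta}+\sum_if_i\,[k_i+(T_i+\bar T_i)\partial_i\ln\mu],
\end{aligned}\tag{4}
$$

where $\theta$ is an arbitrary phase.

Our treatment departs from Ref. [3] in two standard respects, so the two sets of numbers are not directly comparable.

First, the front factor $e^{D/2-i\theta_W}/\sqrt f$ of Ref. [3] also multiplies the supersymmetric couplings. It cancels from $A_0$ and $B_0$ when these are defined relative to the physical couplings, as they are in Eq. (4).

Second, $G=d+\ln|W|^2$ is modular invariant, so $\partial_iG$ has weight two. The transformation that fixes $T_i=1$ or $T_i=e^{i\pi/6}$ multiplies $\partial_iG$ by a phase different from 1. Hence $f_i=0$ at a self dual point [15], and mixed dilaton and moduli breaking requires a modulus away from these points.

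We consider the models that satisfy three conditions.

(a) For each modulus with $f_i\ne0$, the Yukawa couplings and $\mu$ have weight zero. Being holomorphic and finite at the cusps, they are then constant in that modulus.

(b) For each such modulus, the $n^i_\alpha$ are family independent and not positive.

(c) No MSSM scalar has a negative soft mass squared at $M_G$.

The positions of the moduli, the $f_i$ and $\theta$ are otherwise arbitrary. At the self dual points all three conditions hold for any weights. As in Ref. [3], we do not address how the vacuum is stabilized.

From here on soft parameters and $\mu$ are measured in units of $M$. Write $m=m_{3/2}/M$, and let $x_\alpha$ be the scalar masses squared at $M_G$, with $x_{1,2}$ for $H_{1,2}$. Eq. (4) gives

$$
\begin{gathered}
A_0=-1,\qquad B_0=-1-me^{i\theta},\qquad 0\le x_\alpha\le m^2,\\
x_Q+x_U+x_2=x_Q+x_D+x_1=x_L+x_E+x_1=1,\qquad x_1+x_2=1-m^2 .
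\end{gathered}\tag{5}
$$

Inserting $0\le x_\alpha\le m^2$ in the sum rules, we find

$$
\begin{gathered}
\tfrac13\le m^2\le1,\qquad \max(0,1-2m^2)\le x_{1,2}\le\min(m^2,1-m^2),\\
x_Q\ge x_1,\qquad x_Q,\,x_L\ge x_2 .
\end{gathered}\tag{6}
$$

In particular, neither Higgs mass squared exceeds $M^2/2$. This is what will remove the hyperbolic branch.

The hypercharge trace of the masses squared is ${\cal S}_0=7(x_2-x_1)+6(x_Q-x_L)$. Eq. (6) and $x_{Q,L}\le m^2=1-x_1-x_2$ give

$$
\begin{gathered}
13x_2+5x_1-6\le{\cal S}_0\le6-13x_1-5x_2,\\
{\cal S}_0\ge13x_2-7x_1-6m^2,\qquad {\cal S}_0\ge-\tfrac12-6x_L .
\end{gathered}\tag{7}
$$

## 3 Determination of tan β and Bounds from Electroweak Symmetry Breaking

Let $t=\ln(M_G^2/Q^2)$, $\tilde\alpha_i=\alpha_i/4\pi$ and $Y_j=h_j^2/16\pi^2$ for $j=t,b,\tau$. With a prime denoting $d/dt$, the one loop equations are [16]

$$
\begin{aligned}
\tilde\alpha_i'&=-b_i\tilde\alpha_i^2,\qquad Y_j'=Y_j\Gamma_j,\qquad \Gamma_j=\sum_ic_{ji}\tilde\alpha_i-\sum_l\nu_{jl}Y_l,\\
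A_j'&=-\sum_ic_{ji}\tilde\alpha_iM_i-\sum_l\nu_{jl}Y_lA_l,\\
B'&=-3\tilde\alpha_2M_2-\tfrac35\tilde\alpha_1M_1-3Y_tA_t-3Y_bA_b-Y_\tau A_\tau,\\
(m_\alpha^2)'&=4\sum_iC_i^\alpha\tilde\alpha_iM_i^2-\sum_j\nu_j^\alpha Y_j(\Sigma_j+A_j^2)-\tfrac35q_\alpha\tilde\alpha_1{\cal S}.
\end{aligned}\tag{8}
$$

Here $b_i=(33/5,1,-3)$, and both $M_i$ and ${\cal S}$ scale with the corresponding gauge coupling $\tilde\alpha_i$. The $C_i^\alpha$ are Casimirs, $q_\alpha$ is the hypercharge, and $\Sigma_j$ is the sum of the three masses squared in coupling $j$.

The nonzero $\nu_j^\alpha$ are $(1,2,3)$ for $(Q,U,H_2)$ in the top coupling, $(1,2,3)$ for $(Q,D,H_1)$ in the bottom coupling, and $(1,2,1)$ for $(L,E,H_1)$ in the tau coupling. Summing $2C_i^\alpha$ and $\nu_l^\alpha$ over the fields in coupling $j$ gives $c_{ji}$ and $\nu_{jl}$.

Define

$$a_i=t\tilde\alpha_i,\quad y_j=tY_j,\quad r_i=1-b_ia_i,\quad\kappa_j=\sum_ic_{ji}a_i,\quad\sigma=\tfrac35a_1,\quad\rho=3y_b+y_\tau .$$

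With the boundary values (5), the solution for any $\tan\beta$ is [11]

$$
\begin{gathered}
M_i=r_i,\qquad A_j=-(1+t\Gamma_j),\\
B=-(\bar b-\rho)-me^{i\theta},\qquad \bar b=1+3a_2+\tfrac35a_1-3y_t,\\
m_\alpha^2=x_\alpha+G_\alpha-\sum_j\nu_j^\alpha I_j-\sigma q_\alpha{\cal S}_0,\\
G_\alpha=2\sum_iC_i^\alpha a_i(1+r_i),\qquad I_j=(t^2Y_j)'=y_j\Big(2+\kappa_j-\sum_l\nu_{jl}y_l\Big).
\end{gathered}\tag{9}
$$

To verify it, note that $a_i'=\tilde\alpha_ir_i$ and $y_j'=-Y_jA_j$, which give the equations for $A_j$ and $B$. The mass equations follow from $(t^2\tilde\alpha_i)''=2\tilde\alpha_ir_i^2$ and $(t^2Y_j)''=Y_j(A_j^2+\Sigma_j)$, where $\Sigma_j=1+(t^2\Gamma_j)'$.

We minimize the Higgs potential at $Q=1.5M$, near the stop masses, and neglect $M_Z^2/M^2$. The conditions are

$$m_{H_1}^2+|\mu|^2=m_A^2\sin^2\beta,\qquad m_{H_2}^2+|\mu|^2=m_A^2\cos^2\beta,\qquad B\mu=m_A^2\sin\beta\cos\beta . \tag{10}$$

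The last one fixes the phase of $\mu$ in terms of $\theta$. Eliminating $\mu$ and $m_A$ gives

$$|B|^2\,(m_{H_1}^2-m_{H_2}^2\tan^2\beta)(\tan^2\beta-1)=(m_{H_1}^2-m_{H_2}^2)^2\tan^2\beta . \tag{11}$$

Together with Eq. (9), this is an explicit algebraic equation for $\tan\beta$. The bounds below apply to all of its solutions with $2\le\tan\beta\le55$.

Our inputs at the scale $Q$ approximate the running Standard Model couplings [17]. With $\ell=\ln(Q/173\ {\rm GeV})$ they are

$$
\begin{gathered}
\alpha_{1,2,3}^{-1}=58.7-0.6525\,\ell,\quad 29.95+0.504\,\ell,\quad 9.23+1.114\,\ell,\\
h_t\sin\beta=0.81-0.033\ln(Q/2.4\ {\rm TeV}),\\
h_\tau\cos\beta\le0.011,\qquad h_\tau\le h_b\le1.5\,h_\tau .
\end{gathered}\tag{12}
$$

In the Standard Model $h_b/h_\tau$ lies between 1.1 and 1.3 at these scales. The wider interval is assumed in order to allow for threshold corrections of either sign.

Put $z=y_t\sin^2\beta$, $N=3z(2+\kappa_t-6z)$ and $G_H=G_{H_{1,2}}=G_L$. The values are listed in Table 1. In this range $\sigma\le0.051$, $y_b\le0.32$, $\rho\le1.1$, and all $I_j$ are positive. Moreover $I_t$ increases with $y_t$ for $z\le y_t\le1.25z$.

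| $M$ (TeV) | 1 | 1.6 | 3 | 4 | 5 | 6 | 10 |
|---|---|---|---|---|---|---|---|
| $t$ | 60.4 | 59.5 | 58.2 | 57.7 | 57.2 | 56.9 | 55.8 |
| $r_1$ | .446 | .452 | .459 | .463 | .466 | .468 | .474 |
| $\kappa_t$ | 2.74 | 2.60 | 2.43 | 2.36 | 2.31 | 2.27 | 2.15 |
| $\kappa_\tau$ | .616 | .604 | .588 | .580 | .575 | .570 | .557 |
| $G_H$ | .465 | .456 | .444 | .438 | .434 | .430 | .421 |
| $G_E$ | .146 | .145 | .143 | .143 | .142 | .142 | .141 |
| $z$ | .261 | .247 | .230 | .222 | .216 | .212 | .199 |
| $N$ | 2.49 | 2.31 | 2.11 | 2.02 | 1.95 | 1.90 | 1.76 |
| $\bar b$ | .733 | .763 | .800 | .816 | .829 | .839 | .866 |
| $\mu_-^2$ | | 1.12 | 0.94 | 0.87 | 0.81 | 0.77 | 0.65 |
| $\mu_+^2$ | | 2.03 | 1.83 | 1.75 | 1.68 | 1.64 | 1.51 |
| $\rho_1$ | | .263 | .296 | .310 | .322 | .331 | .356 |
| $\rho_2$ | | .157 | .186 | .199 | .209 | .218 | .241 |
| $h_\tau^2\le$ | | .175 | .201 | .212 | .222 | .230 | .252 |
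| $m_A/m_\chi\ge$ | | 2.61 | 2.31 | 2.18 | 2.07 | 1.99 | 1.76 |
| $\Lambda\ge$ | | .827 | .771 | .748 | .730 | .714 | .677 |
| $m_L/m_\chi\ge$ | | 1.31 | 1.24 | 1.21 | 1.19 | 1.17 | 1.12 |

*Table 1: Inputs (down to $\bar b$, which is given for $y_t=z$) and the bounds derived in Sec. 3. Here $\kappa_b=\kappa_t-2\sigma/3$.*

The Goldstino direction and the weights enter the bounds through $m$ and the combinations

$$\xi_1=x_1+\tfrac12\sigma{\cal S}_0,\qquad\xi_2=x_2-\tfrac12\sigma{\cal S}_0,\qquad\xi_L=x_L+\tfrac12\sigma{\cal S}_0 .$$

Substituting Eq. (7) and then the end points of Eq. (6), and using $\sigma<1/19$, we obtain

$$
\begin{gathered}
-3\sigma\le\xi_{1,2}\le\min(m^2,\tfrac12),\qquad \xi_1-\xi_2\ge-(1-7\sigma)\min(3m^2-1,\tfrac12),\\
\xi_L\ge(1-3\sigma)\max(0,1-2m^2)-\sigma/4 .
\end{gathered}\tag{13}
$$

We begin with $\mu$. Eq. (10) gives $|\mu|^2=m_A^2\cos^2\beta+3I_t-G_H-\xi_2$. Therefore

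$$
\begin{aligned}
|\mu|^2&\ge\mu_-^2\equiv N-0.96z-G_H-\tfrac12,\\
|\mu|^2&\le\mu_+^2\equiv N-G_H+3\sigma+0.02\qquad(\tan\beta\ge15).
\end{aligned}\tag{14}
$$

The term $0.96z$ covers $3y_ty_b$, and the term 0.02 covers the contributions of order $\cos^2\beta$.

Thus $|\mu|\ge1.7M_1$, and there is no hyperbolic branch for any phase. The lightest neutralino is a bino of mass $m_\chi=r_1M$, which is below the gravitino mass. By Eq. (9) the wino, gluino and squarks are also heavier than $1.7m_\chi$.

Next we use the determination of $\tan\beta$. Large $\tan\beta$ requires a small $B$, and by Eq. (9) this is possible only for a limited value of $\rho$. For $M\ge1.6$ TeV, Eq. (12) gives

$$\cos\beta\le0.011\left(\frac{7.75\,t}{16\pi^2\rho}\right)^{1/2}\le\frac{0.0188}{\sqrt\rho}. \tag{15}$$

Suppose $\rho\ge0.08$, so that $\tan\beta\ge15$. Then Eq. (10), with $m_{H_1}^2\le\frac12+G_H$ and $\mu_-\le|\mu|\le\mu_+$, gives

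$$|B|=\cot\beta\left(|\mu|+\frac{m_{H_1}^2}{|\mu|}\right)\le2.1\cot\beta\le\frac{0.04}{\sqrt\rho}. \tag{16}$$

On the other hand, $|B|\ge m-|\bar b-\rho|$ for every $\theta$. The case $\rho>\bar b$ would give $|B|>0.2$, which contradicts Eq. (16). Hence

$$\rho\le\bar b-m+|B|\le\bar b-m+\frac{0.04}{\sqrt\rho}. \tag{17}$$

Let $\rho(m)$ be the root of the corresponding equality. It decreases with $m$. Table 1 lists its values $\rho_1$ at $m^2=\frac13$ and $\rho_2$ at $m^2=\frac12$. Since $y_\tau\le\rho/4$, we have $h_\tau^2\le4\pi^2\rho_1/t$.

The bound on $\rho$ keeps the heavy Higgs bosons heavy. Put $s=y_\tau/\rho$, which lies between 0.129 and 0.25. From $m_A^2\ge m_{H_1}^2-m_{H_2}^2$ we get

$$m_A^2\ge\xi_1-\xi_2+N-[2+\kappa_b-(\kappa_b-\kappa_\tau)s]\rho+(2-2s+4s^2)\rho^2 . \tag{18}$$

The right side decreases with $\rho$ and increases with $s$. A small $m_A$ also makes $B$ small, since Eqs. (10), (15) and (17) give

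$$\rho\le\bar b-m+\frac{0.0188\,m_A^2}{\mu_-\sqrt\rho}. \tag{19}$$

The least allowed $m_A$ is found by saturating Eqs. (13), (18) and (19) with $s=0.129$. As a function of $m$, it is smallest at $m^2=\frac13$. For example, at $M=3$ TeV the solution is $\rho=0.265$ and $m_A^2=1.13$.

For the third family sleptons, Eqs. (5) and (9) give

$$\Lambda\equiv m_L^2+m_E^2=1-\xi_1+G_H+G_E-3I_\tau,\qquad m_L^2=\xi_L+G_H-I_\tau . \tag{20}$$

Here $I_\tau\le y(2+\kappa_\tau-7y)$ with $y=\rho(m)/4$. With Eq. (13), both lower bounds are smallest at $m^2=\frac12$. The results are in Table 1.

Finally, the sum of the first two conditions in Eq. (10) does not involve ${\cal S}_0$ or the individual $x_\alpha$:

$$2|\mu|^2=m_A^2-(1-m^2)-2G_H+3I_t+3I_b+I_\tau . \tag{21}$$

Combined with Eq. (17), it gives $|\mu|^2\le1.25$ whenever $M\ge4$ TeV and $m_A\le2.2m_\chi$.

## 4 Relic Density and Sparticle Mass Limits

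We assume a stable bino as the lightest sparticle and a standard thermal history. Then [12]

$$\Omega_\chi h^2=\frac{1.07\times10^9\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{Pl}\,J},\qquad J=\int_{x_f}^\infty\langle\sigma_{\rm eff}v\rangle\frac{dx}{x^2}\equiv\frac{K}{32\pi m_\chi^2x_f}, \tag{22}$$

where $x=m_\chi/T$. With $x_f=25$ and $g_*=90$, Eq. (1) requires

$$K\ge K_{\rm req}=(m_\chi/2.27\ {\rm TeV})^2 . \tag{23}$$

We make the following approximations.

- Away from poles we keep the tree level s-wave terms in the limit $v\ll m_\chi$, where $v=174$ GeV, and evaluate them at degenerate masses.
- We drop terms of relative order $\cos\beta$ in the tau Yukawa amplitudes. For $\tan\beta<15$ one has $h_\tau^2<0.03$, and these amplitudes lie far below the bounds used.
- We omit nonresonant coannihilation with the doublet sleptons and heavier states. The doublets are at least 12% heavier than the bino, and at least 24% heavier for $M\le3$ TeV.

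The remaining partners are the three singlet sleptons $\tilde e_i$. A slepton of mass $(1+\Delta_i)m_\chi$ has thermal weight $w_i=(1+\Delta_i)^{3/2}e^{-x\Delta_i}\le1$.

For each channel write $\sigma v=K_{ab}/32\pi m_\chi^2$. Then $K_{ab}$ is the squared threshold amplitude, summed over final states and averaged over initial ones. Let $p=g'^2\simeq0.135$ and $X=h_\tau|\mu|$. Let $\Phi$ be the light Higgs doublet and $V$ the hypercharge boson. The channels with light final states are as follows.

| Channel | Diagrams | $K_{ab}$ |
|---|---|---|
| $\chi\tilde e_i\to e_iV$ | s-channel lepton | $p^2$ |
| $\tilde e_i\tilde e_j\to e_ie_j$ | bino exchange, $2p$ per diagram | $4p^2(1+\delta_{ij})$ |
| $\tilde e_i\tilde e_i^*\to VV$ | contact, $2p\,\epsilon_1\cdot\epsilon_2$ | $4p^2$ |
| $\tilde e_i\tilde e_i^*\to\Phi\Phi^\dagger$ | D term, doublet slepton exchange | $2(\frac p2\lvert\cos2\beta\rvert-\delta_{i\tau}X^2/\Lambda)^2$ |
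| $\chi\tilde\tau\to L\Phi$ | doublet slepton, higgsino exchange | $\le pX^2r_1^2[\Lambda^{-1}+(\lvert\mu\rvert^2+r_1^2)^{-1}]^2$ |
| $\chi\chi\to\Phi\Phi^\dagger$ | higgsino exchange | $\le p^2\lvert\mu\rvert^2r_1^2/(\lvert\mu\rvert^2+r_1^2)^2\le p^2/4$ |

In the fourth row the repulsive D term interferes destructively with the attractive exchange term. In the fifth row we have added the magnitudes of the two amplitudes, which covers every phase.

Two heavy doublets $\Phi'$ cannot be produced, because $m_A\ge1.76m_\chi$. One can be produced if $\zeta=1-m_A^2/4m_\chi^2$ is positive, and Table 1 gives $\zeta\le0.23$. With $\delta=m_L^2-m_E^2=\Lambda-2r_1^2$, the corresponding exchange diagrams and the s-channel lepton give

$$
\begin{aligned}
\tilde\tau\tilde\tau^*\to\Phi\Phi'^\dagger+{\rm c.c.}:&\quad 4\zeta\,|h_\tau^2A_\tau\mu|^2/(\delta+2\zeta r_1^2)^2,\\
\chi\tilde\tau\to L\Phi':&\quad\le p\,h_\tau^2\zeta^2\,[1+|A_\tau|r_1/\delta+r_1^2/(|\mu|^2-r_1^2)]^2,\\
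\chi\chi\to\Phi\Phi'^\dagger+{\rm c.c.}:&\quad\le2\zeta p^2|\mu|^2r_1^2/(|\mu|^2-r_1^2)^2\le p^2/2 .
\end{aligned}\tag{24}
$$

Put $w=\sum_iw_i$. Let $K_1$ be the excess of $\tilde\tau\tilde\tau^*$ annihilation over its gauge value $9p^2/2$, and let $K_2$ be the excess of $\chi\tilde\tau$ annihilation over $p^2$. Summing over ordered pairs of states gives the nonresonant rate at each temperature:

$$K_{\rm nr}=\frac{4K_{\chi\chi}+p^2(8w^2+17\sum_iw_i^2+8w)+2w_\tau^2K_1+8w_\tau K_2}{4(1+w)^2}. \tag{25}$$

We have $K_{\chi\chi}\le p^2$ and $\sum_iw_i^2\le w$. Also $(4+25w+8w^2)/[4(1+w)^2]\le2.4$ for all $w$. Hence, for any slepton masses,

$$K_{\rm nr}\le2.4p^2+K_1/8+K_2/2 . \tag{26}$$

Here $K_1$ is at most $2(X^2/\Lambda-p/2)^2$ plus the first line of Eq. (24). Likewise $K_2$ is at most the fifth row of the list plus the second line of Eq. (24). These expressions are evaluated at the extreme values of $h_\tau$, $\mu$ and $\Lambda$ in Table 1.

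We turn to the heavy Higgs pole, where couplings of order $v/m_\chi$ must be kept. Consider a narrow scalar of mass $(2+u)m_\chi$ whose partial width into a sparticle pair is $g^2\sqrt u/16\pi$ times its mass. Detailed balance gives

$$\langle\sigma_{\rm eff}v\rangle=\frac{\sqrt\pi\,g^2}{2m_\chi^2}\,\frac{\sqrt u\,x^{3/2}e^{-xu}}{(1+w)^2}. \tag{27}$$

At fixed $w$ this integrates to $K=16\pi^2x_fg^2\,{\rm erfc}\sqrt{x_fu}\,/(1+w)^2$.

A finite width replaces the error function by its average $R(u)$ over a Lorentzian of half width $\epsilon=\pi\rho/t$, with no contribution from below threshold. The function ${\rm erfc}\sqrt{x_fu}$ lies between 0 and 1, has area $1/2x_f$, and has first moment $3/8x_f^2$. It follows that

$$R(u)\le\frac2\pi\arctan\frac1{4x_f\epsilon},\qquad R(u)\le{\rm erfc}\sqrt{\frac{x_fu}2}+\frac{\epsilon}{2\pi x_fu^2}\left(1+\frac9{2x_fu}\right). \tag{28}$$

The first bound places the whole area under the peak. The second holds for $u>0$. It follows by splitting the integral at $u/2$ and using $(u-u')^{-2}\le(1+6u'/u)/u^2$ for $0\le u'\le u/2$.

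A bino pair couples to the pole through higgsino mixing. A stau pair couples through the $A_\tau$ term and the left-right mixing angle $Xv/(\delta M)$ [14]. Summed over the two neutral states, for any phases, the couplings are

$$g_\chi=\frac{p\,v\,|\mu|}{\sqrt2\,M(|\mu|^2-r_1^2)},\qquad g_\tau=\frac{h_\tau^2|A_\tau\mu|\,v}{\sqrt2\,\delta\,m_\chi}. \tag{29}$$

Define $K_\chi=16\pi^2x_fg_\chi^2$, evaluated at $|\mu|=\mu_-$. Define $K_\tau=4\pi^2x_fg_\tau^2$, evaluated at $|\mu|=\mu_+$ and at the least value of $\delta$.

A stau heavier than the bino lies closer to the pole and mixes more strongly, but it is less abundant. We therefore maximize over its splitting, $0\le\Delta\le0.15$:

$$K_{\rm pole}\le K_\chi R(u_A)+K_\tau\max_\Delta\left[\frac{4w_\tau^2}{(1+w_\tau)^2}\,\frac{\delta^2}{\delta_\Delta^2}\,R(u_A-2\Delta)\right]. \tag{30}$$

Here $u_A=m_A/m_\chi-2$, $\delta_\Delta=\Lambda-2r_1^2(1+\Delta)^2$, and $w_\tau$ is taken at $x_f$.

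Since $|A_\tau|=1+\kappa_\tau-\rho-3y_\tau$, the bound on the stau term is largest at $4y_\tau=\rho=\rho_1$, to within one percent. For the bino term we use the second bound in Eq. (28) or $R\le1$. For $M\ge4$ TeV and $u_A\le0.2$, Eq. (21) lets us replace $\mu_+^2$ by 1.25.

Doublet-singlet slepton pairs and bino-higgsino pairs can also reach the pole, with $g\lesssim1$. By Table 1 their thresholds lie above $2.4m_\chi$. Eq. (27) then puts their contribution below one percent of $K_{\rm req}$.

| $M$ (TeV) | 1.6 | 3 | 4 | 5 | 6 | 10 |
|---|---|---|---|---|---|---|
| $m_\chi$ (TeV) | 0.72 | 1.38 | 1.85 | 2.33 | 2.81 | 4.74 |
| $\delta\ge$ | .419 | .349 | .319 | .296 | .276 | .227 |
| $K_\chi$ | 0.57 | 0.21 | 0.14 | 0.10 | 0.08 | 0.04 |
| $K_\tau$ | 13.2 | 5.4 | 3.6 | 2.7 | 2.1 | 1.1 |
| $K_{\rm nr}\le$ | 0.090 | 0.102 | 0.108 | 0.112 | 0.118 | 0.23 |
| $K_{\rm pole}\le$ | 0.006 | 0.04 | 0.21 | 0.63 | 0.59 | 0.30 |
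| $K_{\rm req}$ | 0.101 | 0.37 | 0.67 | 1.05 | 1.53 | 4.4 |

*Table 2: Upper bounds on the annihilation rate over the whole class, compared with the required rate.*

In every column of Table 2 the sum $K_{\rm nr}+K_{\rm pole}$ is below $K_{\rm req}$. The bounds are explicit functions of $M$ alone, and the same holds between the columns. Their ratio to $K_{\rm req}$ is 0.95 at $M=1.6$ TeV and falls to about 0.4 near 3 TeV. It has a second maximum of about 0.7 near 5 TeV, where the pole first comes within reach, and then falls again. This is the result (2).

For $M<1.6$ TeV, Eqs. (5) and (9) give

$$m_\chi<0.73\ {\rm TeV},\qquad m_{3/2}<1.6\ {\rm TeV},\qquad m_{\tilde l}<2.1\ {\rm TeV},\qquad m_{\tilde g},\,m_{\tilde q}<3.5\ {\rm TeV}. \tag{31}$$

These are running masses. The remaining charginos and neutralinos are lighter than 3 TeV. The phase $\theta$ was never restricted, so the limits hold for $\mu<0$ and for complex $\mu$ as well as for $\mu>0$.

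At the self dual points the limit is stronger. There $m^2=\xi_1=\xi_2=\frac13$ and $m_E^2=\frac13+G_E-2I_\tau$. Take $1\le M\le1.6$ TeV and suppose $y_\tau\ge0.05$. Then $m_{H_1}^2<0.1$ and $|\mu|<1.3$, so the first relation in Eq. (16) gives $|B|\le0.042$.

The first inequality in Eq. (17) now gives $y_\tau\le0.050$ at $M=1$ TeV and $y_\tau\le0.057$ at $M=1.6$ TeV. The stau is therefore heavier than the bino by at least 12% and 5% respectively, and the other sleptons are much heavier.

Eqs. (25) and (30) then give $K<0.02$ and $K<0.05$, against required values of 0.039 and 0.101. The bino p-wave, of order $3p^2/x_f\simeq0.002$, does not change this. Thus $M<1$ TeV and $m_{\tilde g}<2.3$ TeV. The determination of $\tan\beta$ removes the pole region that sets the limit in Ref. [7]. What remains lies in the gluino mass range already probed by the LHC [18], although we have not recast those searches.

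The general limit cannot be lowered by a large factor. Assign $Z_2\times Z_2$ twisted weights as follows:

- $(-\frac12,-\frac12,0)$ to $H_1$ and $H_2$;
- $(-\frac12,0,-\frac12)$ to $Q$ and $L$;
- $(0,-\frac12,-\frac12)$ to $U$, $D$ and $E$.

Let $S$ and $T_2$ break supersymmetry. Conditions (a)–(c) then hold, with ${\cal S}_0=0$ and $x_E=(1-m^2)/2$. For $\theta=\pi$ and $M\simeq1$ TeV, the stau meets the bino at $m^2\simeq0.87$, where Eq. (11) gives $\tan\beta\simeq8$. Eq. (25) gives $K\simeq2p^2$ there, so Eq. (1) is satisfied at $m_\chi\simeq0.4$ TeV.

The assumption on the $\mu$ term can be relaxed at moderate $\tan\beta$. Suppose $\mu$ is any holomorphic modular form, so that $k_i\ge0$, with any dilaton dependence. Then $x_1+x_2\le1-m^2$, and Eqs. (6), (7) and (13) still hold. For $\tan\beta\le20$, Eq. (12) alone gives $\rho<0.15$. The bounds on $\mu$, $m_A$ and the sleptons in Table 1 remain valid, and $K_\tau$ is smaller by a factor of about ten, so Eq. (21) is not needed. Eq. (2) therefore holds for arbitrary $B_0$ when $\tan\beta\le20$.

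We have not computed two loop running, p-wave terms, Sommerfeld factors or further powers of $v/m_\chi$. A modest change in $K$ moves the limit on $M$ roughly as $\sqrt K$.

The exclusion of $3\lesssim M\lesssim5$ TeV also depends on the one loop bound on $m_A$. If the pole is instead allowed to sit at threshold for every $M$, the column $M=5$ TeV still gives $K\le0.9<K_{\rm req}$. The limit then weakens to $M<5$ TeV, or $m_{\tilde g}\lesssim10$ TeV.

## 5 Conclusion

We have extended the dark matter limits of Ref. [3] from $\mu>0$ to every phase of $\mu$. We have also extended them from the self dual points to all models whose visible couplings have weight zero in the moduli that break supersymmetry, under conditions (b) and (c) of Sec. 2.

Two consequences of modular invariance are responsible. The sum rule for the $\mu$ term bounds the Higgs soft masses and removes the hyperbolic branch. The calculable $B_0$ bounds the bottom and tau Yukawa couplings, and keeps the heavy Higgs pole out of reach until it is too weak to deplete the relic density.

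At leading order, and for $m_{1/2}\le10$ TeV, every superpartner is then lighter than 3.5 TeV. At the self dual points the gluino is lighter than 2.3 TeV. We did not impose the Higgs mass, flavor constraints or direct detection limits, which can only remove further models. Larger $m_{1/2}$, moduli dependent Yukawa couplings, and a $\mu$ term generated in the Kähler potential remain to be treated.
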